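\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Strong stochastic stability without inducing]
{Strong stochastic stability for non-uniformly expanding maps without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

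\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alves and Vilarinho that the stationary
densities of a randomly perturbed non-uniformly expanding map converge in $L^1$
to the density of its SRB measure. No Markov structure is built. We show
directly that every stationary density lies above a Lipschitz function carrying
almost all of its mass, with a Lipschitz constant that stays bounded as the
noise vanishes. Existence, uniqueness and stability then follow by compactness.
Critical sets are allowed, and the polynomial tail hypothesis is relaxed to a
summable bound on the averaged tail.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The long-term statistics of a chaotic map are often described by an invariant
probability measure with a density, its \emph{SRB measure}. If a small random
error is made at each iteration, that role passes to a \emph{stationary
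measure}. The map is \emph{stochastically stable} if the stationary measures
tend to the SRB measure in the weak$^*$ topology as the noise vanishes, and
\emph{strongly stochastically stable} if their densities converge in $L^1$.
See \cite{Ki88} for the uniformly hyperbolic theory, and \cite{BaV96,Sh13,Ji26}
for strong stability of one-dimensional maps with critical points.

In higher dimensions, SRB measures for non-uniformly expanding maps were
constructed in \cite{A00,ABV00}, following the examples of \cite{V97}. Alves and
Ara\'ujo \cite{AAr03} proved weak$^*$ stability under a uniform tail condition.
Alves and Vilarinho \cite{AV13} obtained strong stability, and applied it to
Viana maps and to the local diffeomorphisms of \cite{ABV00}. Extending
\cite{A04,ALP05}, they construct an induced Gibbs--Markov map for almost every
realization of the noise. They then estimate its return times, find equivariant
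measures for the induced maps, and compare the projections of these measures.
Uniqueness takes a separate covering argument. Random inducing schemes are also
the main tool of the later works \cite{Sh13,ADV19}.

Here we prove the theorem of \cite{AV13} without any of these steps. Along a
random orbit we follow one number $r_n$, given by a one-line recursion. It is a
scale at which the first $n$ iterates can be inverted with bounded distortion.
Orbits with $r_n\ge s$ produce a Lipschitz function lying below the density at
time $n$, with a Lipschitz constant depending only on $s$. The tail hypothesis
shows that orbits with $r_n<s$ carry little mass when $s$ is small. The rest is
the Arzel\`a--Ascoli theorem.

Several ingredients come from earlier work. The times at which $r_n$ is maximal
are a variant of the \emph{hyperbolic times} of \cite{A00,ABV00}. Bounding the
density at such times, and splitting an orbit at the last of them, is the method
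of \cite{AAr03,AAr04}, where it gives absolute continuity of weak$^*$ limits.
Orbit-dependent scales of bounded distortion are familiar from Pesin theory and
from interval dynamics; see \cite[Section~2]{Sh13}. Our recursion is, after
taking logarithms, that of Lindley \cite{Li52}, and our Lipschitz envelope is
of the kind used by McShane \cite{Mc34}. The study of Markov operators through
lower functions and attracting compact sets goes back to \cite{LY82,LLY84}, and
$L^1$-compactness, obtained by inducing, is also the route to strong stability in
\cite{Sh13}. What we add is the observation that keeping track of the scale at
\emph{all} times turns the splitting of Alves and Ara\'ujo into compactness in
norm, for all stationary densities at once. No result of the papers just cited
is used in the proofs.

\subsubsection*{Overview}
The rest of this Introduction fixes the setting and states
Theorem~\ref{thA}. In Section~\ref{se.measures} we state the main estimate,
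Theorem~\ref{th.lower}, and use it to construct stationary densities. Uniqueness
and stability are deduced in Section~\ref{se.stability}. The main estimate is
proved in Section~\ref{se.lower}.

\subsection{Non-uniformly expanding maps}
Let $M$ be a compact Riemannian manifold without boundary and $m$ its normalized
volume. Let $f\colon M\to M$ be a $C^2$ local diffeomorphism outside a closed
set $\cc$ of critical or singular points, with $m(\cc)=0$. If $\cc=\emptyset$ we
put $\dist(x,\cc)=1$.

\begin{Definition}
The set $\cc$ is \emph{non-degenerate} if there are $B>1$ and $\beta>0$ such
that, whenever $x\notin\cc$ and $\dist(x,y)<\dist(x,\cc)/2$,
\begin{enumerate}
\item[(c$_1$)] $B^{-1}\dist(x,\cc)^\beta\le\|Df(x)v\|\le B\dist(x,\cc)^{-\beta}$
 for unit vectors $v\in T_xM$;
\item[(c$_2$)] $\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|
 \le B\dist(x,y)\dist(x,\cc)^{-\beta}$;
\item[(c$_3$)] $\big|\log|\det Df(x)|-\log|\det Df(y)|\big|
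 \le B\dist(x,y)\dist(x,\cc)^{-\beta}$.
\end{enumerate}
\end{Definition}

For $0<\delta\le1$, let $\dist_\delta(x,\cc)$ be $\dist(x,\cc)$ if this is less
than $\delta$, and $1$ otherwise.

\begin{Definition}
A map $f$ with non-degenerate $\cc$ is \emph{non-uniformly expanding} if there
is $a_0>0$, and for each $b_0>0$ there is $\delta$, such that for $m$-almost
every $x$ the orbit $x_j=f^j(x)$ satisfies
\begin{equation}\label{e.nue}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(x_j)^{-1}\|<-a_0,
\qquad
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}-\log\dist_\delta(x_j,\cc)<b_0 .
\end{equation}
\end{Definition}

The map is \emph{transitive} if, given non-empty open sets $U$ and $V$, some
orbit goes from $U$ to $V$. (If $f$ is discontinuous on $\cc$, orbits are
followed only while they avoid $\cc$.) Then $U\cap f^{-n}(V)$ has non-empty
interior for some $n\ge0$.

\subsection{Random perturbations}
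A \emph{random perturbation} of $f$ consists of maps $f_t\colon M\to M$, indexed
by a metric space $T$, with $f_{t^*}=f$, and of Borel probability measures
$\theta_\ep$ on $T$, $0<\ep\le\ep_0$, with $\supp\theta_\ep\to\{t^*\}$. Thus
each neighborhood of $t^*$ has full $\theta_\ep$-measure for small $\ep$. We
require:
\begin{enumerate}
\item[(P1)] each $f_t$ is a local diffeomorphism on $M\setminus\cc$, and
 $f_t(x)$ and $Df_t(x)$ are continuous in $(t,x)\in T\times(M\setminus\cc)$;
\item[(P2)] all the $f_t$ satisfy (c$_2$) and (c$_3$) with the same $B$ and
 $\beta$.
\end{enumerate}
This covers both cases of \cite{AV13}. If $\cc\neq\emptyset$, the families
considered there are continuous and satisfy $Df_t=Df$, which gives (P1) and
(P2). If $\cc=\emptyset$, both conditions hold near $t^*$ by continuity of
$t\mapsto f_t$ in the $C^2$ topology. (That topology is explicit in
\cite{AAr03}, and implicit in the uniform distortion bounds of \cite{AV13}.)
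We may assume that $T$ is separable, by replacing it with its image in the
separable metrizable space $C^1(M\setminus\cc,M)$.

For $\w=(\w_0,\w_1,\dots)\in T^\NN$ let
$f_\w^n=f_{\w_{n-1}}\circ\dots\circ f_{\w_0}$, and let $\sigma$ be the shift on
$T^\NN$. From now on $x_j=f^j_\w(x)$ denotes the \emph{random orbit} of $x$.

\begin{Definition}
A probability measure $\mu$ is \emph{stationary} at noise level $\ep$ if
$\iint\chi\circ f_t\,d\mu\,d\theta_\ep(t)=\int\chi\,d\mu$ for all continuous
$\chi$. It is \emph{ergodic} if $\mu(A)\in\{0,1\}$ for every \emph{random
invariant} set $A$, that is, every Borel set with $1_A(f_t(x))=1_A(x)$ for
$\theta_\ep\times\mu$-almost all $(t,x)$.
\end{Definition}

\subsection{Non-uniform expansion on random orbits}
The map $f$ is \emph{non-uniformly expanding on random orbits} if \eqref{e.nue},
with $Df_{\w_j}(x_j)$ in place of $Df(x_j)$, holds for
$\theta_\ep^\NN\times m$-almost every $(\w,x)$ and all small $\ep$. As in
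\cite{AV13}, the speed at which this behavior sets in is measured with one
choice of $a_0$, $b_0$ and $\delta$, independent of $\ep$, in which $b_0$ is
small. All we need is
\begin{equation}\label{e.b0}
\kappa b_0<a_0,\qquad\text{where }\kappa=\max\{1,\beta\}.
\end{equation}
The choice made in \cite[Section~4.1]{AV13} has $\kappa b_0<a_0/8$. If
$\cc=\emptyset$ we take $b_0=0$ and $\delta=1$. The \emph{tail set}
$\Gamma_\w^n$ consists of the points $x$ for which one of the inequalities
\begin{equation}\label{e.good}
\sum_{j=0}^{k-1}\log\|Df_{\w_j}(x_j)^{-1}\|\le-a_0k,
\qquad
\sum_{j=0}^{k-1}-\log\dist_\delta(x_j,\cc)\le b_0k
\end{equation}
fails for some $k\ge n$.

\subsection{Strong stochastic stability}

\begin{maintheorem}\label{thA}
Let $f$ be transitive, non-uniformly expanding, and non-uniformly expanding on
random orbits. Suppose that there is a summable sequence $(\gamma_n)$ with
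\begin{equation}\label{e.tail}
\int m(\Gamma^n_\w)\,d\theta_\ep^\NN(\w)\le\gamma_n
\qquad\text{for all $n\ge1$ and $0<\ep\le\ep_0$.}
\end{equation}
Then $f$ has exactly one absolutely continuous invariant probability measure
$\mu_f$, and
\begin{enumerate}
\item for small $\ep>0$ there is exactly one absolutely continuous stationary
 probability measure $\mu_\ep$, and it is ergodic;
\item $\displaystyle\lim_{\ep\to0}
 \left\|\frac{d\mu_\ep}{dm}-\frac{d\mu_f}{dm}\right\|_1=0$.
\end{enumerate}
\end{maintheorem}

The main theorem of \cite{AV13} assumes that $m(\Gamma_\w^n)<Cn^{-p}$ for almost
every $\w$, with $C>0$ and $p>1$ independent of $\ep$. It follows from
Theorem~\ref{thA} with $\gamma_n=Cn^{-p}$.

\section{Stationary densities}\label{se.measures}

We assume the hypotheses of Theorem~\ref{thA} throughout. We let $\theta_0$ be
the Dirac mass at $t^*$, so that the unperturbed map is the case $\ep=0$.

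\subsection{Generalities on the transfer operator}
A \emph{density} is a non-negative element of $L^1=L^1(m)$ with integral one.
Each $f_t$ is a local diffeomorphism off a null set, so preimages of null sets
are null. Hence almost every random orbit avoids $\cc$, and the formula
\[
\int\chi\cdot\cl_\ep\varphi\,dm=\iint(\chi\circ f_t)\,\varphi\,dm\,d\theta_\ep(t)
\qquad(\chi\text{ bounded and Borel})
\]
defines a positive contraction $\cl_\ep$ of $L^1$ which preserves integrals.
The absolutely continuous stationary probability measures are the measures
$h\,dm$, where $h$ is a density with $\cl_\ep h=h$. We call such an $h$ an
\emph{$\ep$-stationary density}. The next lemma is standard.

\begin{Lemma}\label{l.standard}
If there is more than one $\ep$-stationary density, then there are two whose
product is zero. If there is exactly one, the corresponding measure is ergodic.
\end{Lemma}

\begin{proof}
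Let $u\ne0$ be the difference of two $\ep$-stationary densities. Its positive
and negative parts are non-zero and satisfy
$\cl_\ep u^\pm\ge(\cl_\ep u)^\pm=u^\pm$. Equality holds since integrals are
preserved, and it remains to normalize $u^+$ and $u^-$.

Now let $h$ be the only $\ep$-stationary density and $d\mu=h\,dm$. If $A$ is
random invariant then $\cl_\ep(1_Ah)=1_Ah$. Thus $1_Ah=\mu(A)h$, and integrating
over $A$ gives $\mu(A)=\mu(A)^2$.
\end{proof}

\subsection{Lipschitz lower bounds}
Expansion enters the proof only through the following result, which is proved in
Section~\ref{se.lower}.

\begin{Theorem}\label{th.lower}
For $L\ge1$ there are compact sets $\ch_L\subset L^1$ of non-negative Lipschitz
functions, independent of $\ep$, and numbers $\eta_\ep(L)\ge0$,
$0\le\ep\le\ep_0$, such that:
\begin{enumerate}
\item $\lim_{L\to\infty}\eta_\ep(L)=0$ for each $\ep$, and
 $\limsup_{\ep\to0}\eta_\ep(L)\le\eta_0(L)$ for each $L$;
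\item given $\ep$, $L$ and a strictly positive Lipschitz density $\varphi$,
 there are $g_n\in\ch_L$ with
 \[
 g_n\le\cl_\ep^n\varphi\qquad\text{and}\qquad
 \limsup_{n\to\infty}\|\cl_\ep^n\varphi-g_n\|_1\le\eta_\ep(L).
 \]
\end{enumerate}
\end{Theorem}

Since the sets $\ch_L$ are compact, any sequence $(u_i)$ in $L^1$ with
\begin{equation}\label{e.compact}
\lim_{L\to\infty}\limsup_{i\to\infty}\dist_{L^1}(u_i,\ch_L)=0
\end{equation}
is totally bounded, and hence relatively compact.

\begin{Corollary}\label{c.lower}
For each $0\le\ep\le\ep_0$ there is an $\ep$-stationary density. For every
$\ep$-stationary density $h$ and every $L$ there is $g\in\ch_L$ with $g\le h$
and $\|h-g\|_1\le\eta_\ep(L)$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{th.lower} the sequence $(\cl_\ep^n1)$ satisfies
\eqref{e.compact}. Its closed convex hull is therefore compact, so the averages
$\frac1n\sum_{j<n}\cl_\ep^j1$ accumulate on some density. This density is fixed
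by $\cl_\ep$, because $\cl_\ep$ moves the $n$th average by at most $2/n$.

Given $h$, take strictly positive Lipschitz densities $\varphi_i\to h$ in $L^1$.
Choose $n_i$ and $g_i\in\ch_L$ with $g_i\le\cl_\ep^{n_i}\varphi_i$ and
$\|\cl_\ep^{n_i}\varphi_i-g_i\|_1\le\eta_\ep(L)+1/i$. Since
$\|\cl_\ep^{n_i}\varphi_i-h\|_1\le\|\varphi_i-h\|_1\to0$, any accumulation point
$g\in\ch_L$ of $(g_i)$ has the required properties.
\end{proof}

\section{Uniqueness and strong stochastic stability}\label{se.stability}

\begin{Proposition}\label{p.srb}
There is exactly one $0$-stationary density $h_0$.
\end{Proposition}

\begin{proof}
There is at least one. If there were more, Lemma~\ref{l.standard} would give two
of them, $h$ and $h'$, with $hh'=0$. Take $L$ with $\eta_0(L)<1$. By
Corollary~\ref{c.lower} each of them lies above a non-negative continuous
function with positive integral. So there are non-empty open sets $U$ and $V$
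such that, almost everywhere, $h>0$ on $U$ and $h'>0$ on $V$. By invariance,
$\int_{f^{-n}(V)}h\,dm=\int_Vh\,dm=0$. Hence $m(U\cap f^{-n}(V))=0$ for all $n$,
which contradicts transitivity.
\end{proof}

\begin{Proposition}\label{p.limit}
If $\ep_i\to0$ and $h_i$ is any $\ep_i$-stationary density, $i\ge1$, then
$h_i\to h_0$ in $L^1$.
\end{Proposition}

\begin{proof}
By Corollary~\ref{c.lower} and Theorem~\ref{th.lower}(1),
$\limsup_i\dist_{L^1}(h_i,\ch_L)\le\eta_0(L)$, so $(h_i)$ satisfies
\eqref{e.compact}. It suffices to show that the $L^1$-limit $h$ of a convergent
subsequence is $0$-stationary. Let $\chi$ be continuous. The functions
$\chi_i=\int\chi\circ f_t\,d\theta_{\ep_i}(t)$ are uniformly bounded, and by
(P1) they converge pointwise to $\chi\circ f$ outside $\cc$. Passing to the
limit in $\int\chi h_i\,dm=\int\chi_ih_i\,dm$ gives
$\int\chi h\,dm=\int(\chi\circ f)h\,dm$.
\end{proof}

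\begin{proof}[Proof of Theorem~\ref{thA}]
Proposition~\ref{p.srb} gives $\mu_f$, and Corollary~\ref{c.lower} gives the
existence of $\mu_\ep$. Suppose that uniqueness fails along a sequence
$\ep_i\to0$. By Lemma~\ref{l.standard} there are $\ep_i$-stationary densities
$h_i$ and $h_i'$ with $\|h_i-h_i'\|_1=2$. This is impossible, since both
sequences converge to $h_0$ by Proposition~\ref{p.limit}. So for small $\ep$ the
measure $\mu_\ep$ is unique, and it is ergodic by Lemma~\ref{l.standard}. The
second item is now Proposition~\ref{p.limit}.
\end{proof}

\section{Construction of the Lipschitz lower bounds}\label{se.lower}

It remains to prove Theorem~\ref{th.lower}.

\subsection{Expansion and recurrence in a single sum}
Let $c=(a_0-\kappa b_0)/3$, which is positive by \eqref{e.b0}. For $x\notin\cc$
define the continuous functions
\[
\rho(x)=\min\{1,\dist(x,\cc)/\delta\}^\kappa,\qquad
\psi(t,x)=\log\|Df_t(x)^{-1}\|-\log\rho(x)+2c .
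\]
Let $M_\w^n$ be the set of $x$ with $x_0,\dots,x_{n-1}\notin\cc$. It is open and
has full measure, and $f_\w^n$ is a local diffeomorphism on it. For
$x\in M_\w^n$ put $S_n(\w,x)=\sum_{j=0}^{n-1}\psi(\w_j,x_j)$. Finally, let
\[
\PP_\ep=\theta_\ep^\NN\times m\qquad\text{and}\qquad
\tau_\ep(L)=\sum_{n\ge1}\PP_\ep(S_n\ge L).
\]

\begin{Lemma}\label{l.tail}
For $0\le\ep\le\ep_0$ we have $\PP_\ep(S_n>-cn)\le\gamma_n$ and
$\lim_{L\to\infty}\tau_\ep(L)=0$. For $L\ge1$ we have
$\limsup_{\ep\to0}\tau_\ep(L)\le\tau_0(L)$.
\end{Lemma}

\begin{proof}
We have $\rho\ge\dist_\delta(\cdot,\cc)^\kappa$. So if $x\notin\Gamma_\w^n$,
then \eqref{e.good} gives $S_n\le(-a_0+\kappa b_0+2c)n=-cn$. With
\eqref{e.tail} this proves the first inequality for $\ep>0$.

If the $f$-orbit of $x$ avoids $\cc$, then $S_n(\w,x)$ is continuous in
$(\w_0,\dots,\w_{n-1})$ at $(t^*,\dots,t^*)$. Hence, as $\ep\to0$, the law of
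$S_n$ under $\PP_\ep$ converges weakly to its law under $\PP_0$. Applying this
to an open and to a closed half-line, we get
\[
\PP_0(S_n>-cn)\le\liminf_{\ep\to0}\PP_\ep(S_n>-cn)\le\gamma_n,\qquad
\limsup_{\ep\to0}\PP_\ep(S_n\ge L)\le\PP_0(S_n\ge L).
\]
The $n$th term of $\tau_\ep(L)$ is thus at most $\gamma_n$ for all $\ep$ and
$L$, and it tends to zero as $L\to\infty$. Both claims about $\tau_\ep$ follow
by dominated convergence.
\end{proof}

\subsection{Scales and bounded distortion}
Fix $0<r<\delta/2$ with $Br\le c\delta^\beta$. Note that
$\dist(x,\cc)\ge\delta\rho(x)$ and $\dist(x,\cc)^\beta\ge\delta^\beta\rho(x)$.
So if $x\notin\cc$ and $\dist(x,y)\le r\rho(x)$, then
$\dist(x,y)<\dist(x,\cc)/2$, and (P2) gives, for every $t$,
\begin{equation}\label{e.local}
\max\left\{\left|\log\frac{\|Df_t(y)^{-1}\|}{\|Df_t(x)^{-1}\|}\right|,\,
\left|\log\frac{|\det Df_t(y)|}{|\det Df_t(x)|}\right|\right\}
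\le c\,\frac{\dist(x,y)}{r\rho(x)}\le c .
\end{equation}

From here on we fix $\ep$ and a strictly positive Lipschitz density $\varphi$.
Choose a constant $0<r_0\le r$ such that $\log\varphi$ is $1/r_0$-Lipschitz. For
$x\in M_\w^n$ define the \emph{scale} $r_n=r_n(\w,x)$ and the \emph{weight}
$w_n(\w,x)$ by
\begin{equation}\label{e.scale}
r_{n+1}=\min\big\{r,\;e^{-\psi(\w_n,x_n)}r_n\big\},\qquad
w_n(\w,x)=\frac{\varphi(x)}{|\det Df_\w^n(x)|}.
\end{equation}

\begin{Lemma}\label{l.lift}
Let $x\in M_\w^n$, and let $\alpha$ be a $C^1$ curve starting at $x_n$, of
length $\ell\le r_n=r_n(\w,x)$. Then $\alpha$ lifts under $f_\w^n$ to a curve in
$M_\w^n$ starting at $x$, whose endpoint $x'$ satisfies
$w_n(\w,x')\ge e^{-\ell/r_n}w_n(\w,x)$.
\end{Lemma}

\begin{proof}
For $n=0$ this is the choice of $r_0$. Assume the statement for $n$, and let
$\alpha$ start at $x_{n+1}$ and have length $\ell\le r_{n+1}$. Write
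$\rho=\rho(x_n)$, and begin to lift $\alpha$ under $f_{\w_n}$ from the point
$x_n$. As long as the lift stays in the ball $B(x_n,r\rho)$, by \eqref{e.local}
and \eqref{e.scale} its length $\ell'$ satisfies
\begin{equation}\label{e.length}
\ell'\le e^c\|Df_{\w_n}(x_n)^{-1}\|\,\ell
=e^{-c}\rho\,e^{\psi(\w_n,x_n)}\ell
\le e^{-c}\rho\,r_n\frac{\ell}{r_{n+1}} .
\end{equation}
This is at most $e^{-c}r\rho$, so the lift stays in a compact subset of the
ball, where $f_{\w_n}$ is a local diffeomorphism. It therefore continues to a
lift $\alpha'$ of all of $\alpha$, which avoids $\cc$ and satisfies
\eqref{e.length}.

In particular $\ell'\le r_n$, so the induction hypothesis applies to $\alpha'$.
It gives a lift of $\alpha$ in $M_\w^{n+1}$ from $x$ to some $x'$. Since
$w_{n+1}(\w,x)=w_n(\w,x)/|\det Df_{\w_n}(x_n)|$, the induction hypothesis,
\eqref{e.local} and \eqref{e.length} yield
\[
\log\frac{w_{n+1}(\w,x)}{w_{n+1}(\w,x')}
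\le\frac{\ell'}{r_n}+\frac{c\,\ell'}{r\rho}
\le e^{-c}(1+c)\frac{\ell}{r_{n+1}}\le\frac{\ell}{r_{n+1}}.\qedhere
\]
\end{proof}

Let $\QQ=\theta_\ep^\NN\times(\varphi\,m)$. For $0<s\le r$ put
$K_s=e/\inf_{y\in M}m(B(y,s))<\infty$.

\begin{Proposition}\label{p.envelope}
Let $n\ge1$ and $0<s\le r$. The measure $A\mapsto\QQ(r_n\ge s,\ x_n\in A)$ is of
the form $v\,dm$ with $v\le K_s$. Moreover, there is a $K_s/s$-Lipschitz
function $g\colon M\to[0,K_s]$ with $v\le g\le\cl_\ep^n\varphi$.
\end{Proposition}

\begin{proof}
For $y\in M$ define, with sums over $x\in M_\w^n$ and values in $[0,\infty]$,
\[
u(y)=\int\sum_{f_\w^n(x)=y}w_n(\w,x)\,d\theta_\ep^\NN(\w),\qquad
v(y)=\int\sum_{\substack{f_\w^n(x)=y\\ r_n(\w,x)\ge s}}
w_n(\w,x)\,d\theta_\ep^\NN(\w).
\]
The sums are Borel functions of $(\w,y)$, because by (P1) the map
$(\w,x)\mapsto(\w,f_\w^n(x))$ is a local homeomorphism on the separable open set
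$\{(\w,x):x\in M_\w^n\}$. By change of variables, $u=\cl_\ep^n\varphi$ almost
everywhere, and $v\,dm$ is the measure in the statement.

Let $\dist(y,z)\le s$, and fix a minimizing geodesic from $y$ to $z$. For each
$\w$, lifting this geodesic by Lemma~\ref{l.lift} assigns to every $x$ in the
sum for $v(y)$ a point $x'$ in the sum for $u(z)$, with
$w_n(\w,x')\ge e^{-\dist(y,z)/s}w_n(\w,x)$. The map $x\mapsto x'$ is injective,
since two lifts of a curve under a local diffeomorphism coincide if they end at
the same point. Summing and integrating, we obtain
\begin{equation}\label{e.harnack}
u(z)\ge e^{-\dist(y,z)/s}\,v(y)\qquad\text{whenever }\dist(y,z)\le s.
\end{equation}
Integrate over $z\in B(y,s)$. As $\int u\,dm=1$, we get $v(y)\le K_s$ for every
$y$. Now set
\[
g(z)=\sup_{y\in M}\;v(y)\big(1-\dist(y,z)/s\big)^+ .
\]
This is a supremum of $K_s/s$-Lipschitz functions with values in $[0,K_s]$, so
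it is such a function itself. Taking $y=z$ shows that $g\ge v$. Finally $g\le u$,
by \eqref{e.harnack} and the inequality $1-a\le e^{-a}$.
\end{proof}

\subsection{Metric estimate}
We now show that small scales are rare, with a bound that does not depend on
$\varphi$.

\begin{Proposition}\label{p.rare}
For every $L\ge1$ we have
$\displaystyle\limsup_{n\to\infty}\QQ(r_n<re^{-L})\le K_r\tau_\ep(L)$.
\end{Proposition}

\begin{proof}
Suppose that $r_n<re^{-L}$. Let $k$ be the last time in $\{1,\dots,n-1\}$ with
$r_k=r$, and let $k=0$ if there is none. From time $k$ to time $n$ the minimum
in \eqref{e.scale} is attained by its second term, so
\[
r_n=r_k\exp\big(-S_{n-k}(\sigma^k\w,x_k)\big).
\]
If $k=0$, then $S_n(\w,x)>L+\log(r_0/r)$, which exceeds $-cn$ for large $n$. By
Lemma~\ref{l.tail} this case then has $\QQ$-measure at most
$\|\varphi\|_\infty\gamma_n$, which tends to zero.

If $k\ge1$, then $r_k=r$ and $S_{n-k}(\sigma^k\w,x_k)\ge L$. For fixed $k$, the
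pair $(r_k,x_k)$ depends only on $x,\w_0,\dots,\w_{k-1}$, so under $\QQ$ it is
independent of $\sigma^k\w$, which has law $\theta_\ep^\NN$. By
Proposition~\ref{p.envelope} with $s=r$, the distribution of $x_k$ restricted to
the event $\{r_k=r\}$ is at most $K_rm$. Therefore
\[
\QQ\big(r_k=r,\ S_{n-k}(\sigma^k\w,x_k)\ge L\big)\le K_r\,\PP_\ep(S_{n-k}\ge L).
\]
The sum of these bounds over $1\le k\le n-1$ is at most $K_r\tau_\ep(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.lower}]
Given $L$, put $s=re^{-L}$ and let $\ch_L$ be the set of $K_s/s$-Lipschitz
functions from $M$ to $[0,K_s]$. It is compact by the Arzel\`a--Ascoli theorem,
and depends neither on $\ep$ nor on $\varphi$. Let $\eta_\ep(L)=K_r\tau_\ep(L)$.
The first item is Lemma~\ref{l.tail}. For the second,
Proposition~\ref{p.envelope} gives $g_n\in\ch_L$ with $g_n\le\cl_\ep^n\varphi$
and $\int g_n\,dm\ge\QQ(r_n\ge s)$. Hence
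\[
\|\cl_\ep^n\varphi-g_n\|_1=1-\int g_n\,dm\le\QQ(r_n<re^{-L}),
\]
and Proposition~\ref{p.rare} completes the proof.
\end{proof}

\end{document}
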